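\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\title[The Razamat--Zafrir $SU(4)$ transformation]{A proof of the Razamat--Zafrir transformation between elliptic hypergeometric integrals on $SU(4)$ and $SU(2)^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\begin{abstract}
In 2019 Razamat and Zafrir conjectured that the $\mathcal N=1$ conformal $SU(4)$ gauge theory with four antisymmetric tensors and eight flavors is dual to a quiver theory with gauge group $SU(2)^5$. Their conjecture predicts that a three-dimensional elliptic hypergeometric integral equals a five-dimensional one. Both integrals depend on the bases $p,q$ and on one further parameter, and their equality was checked in a series expansion. We prove this equality, as a special case of a transformation with seven free parameters besides $p$ and $q$. The proof passes through integrals over $SU(3)\times SU(3)$ and uses only the elliptic beta integral and Rains' transformation of type $A$. We also obtain hidden symmetries of the five-dimensional integral and two basic hypergeometric limits.
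\end{abstract}

\maketitle

\section{Introduction}
The theory of elliptic hypergeometric integrals began with Spiridonov's evaluation of the elliptic beta integral \cite{Spi1}. Rains \cite{Rains} extended this evaluation to transformations which relate integrals of different dimensions. Dolan and Osborn \cite{DO} then observed that the superconformal index of a four-dimensional supersymmetric gauge theory is an integral of this kind, and that Rains' transformations express the equality of the indices of theories related by Seiberg duality \cite{Seiberg}. Every proposed duality between two such gauge theories therefore gives a conjectural integral identity. Many of these conjectures are collected in \cite{SV}.

A new source of them was found by Razamat and Zafrir \cite{RZ}. They searched for pairs of conformal gauge theories with the same anomalies, and proposed that certain pairs describe different points of one family of conformal field theories. They called these conformal dualities. The resulting identities are sporadic: they do not come in series indexed by the rank, and the groups on the two sides look unrelated. Moreover they have at most one free parameter apart from $p$ and $q$ in the examples where both sides are ordinary gauge theories. This makes it hard to apply the usual proofs by difference equations or by analytic continuation from terminating series.

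The subject of this article is the duality of \cite[Section III.C]{RZ}. On one side is the $SU(4)$ theory with four antisymmetric tensors, eight fundamentals and eight antifundamentals. On the other is a theory with five gauge groups $SU(2)$, placed at the vertices of a wheel with one hub and four rim vertices. Razamat and Zafrir matched the anomalies and the dimensions of the conformal manifolds, and found that the expansions of both indices begin with
\[
1+(pq)^{2/3}(1+p+q)(10b^{-4}+64b^2)+81pq+\cdots,
\]
where $b$ is the one free parameter. As far as we know, no proof that the two indices are equal has been given.

We prove this equality in Corollary \ref{corRZ}. In fact we show in Theorem \ref{thmmain} that six more parameters can be inserted in it. Each step of the proof is an instance of Spiridonov's evaluation or of Rains' transformation. So, at the level of indices, this conformal duality is a consequence of Seiberg duality. Our results concern the integrals only, and we do not treat the other dualities of \cite{RZ}, such as the two with gauge group $G_2$.

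The method is to write part of an integrand as an integral and then change the order of integration. For integrals of type $A$ with an antisymmetric tensor this was done by Gustafson and Rakha \cite{GR}, and at the elliptic level by Spiridonov \cite{Spi2}. In physics it is known as deconfinement \cite{Berkooz}, and its repeated use is developed in \cite{BBS}. The closest earlier work we know is that of Razamat and Sabag \cite{RS}, who related $SU(n)$ theories with $2n$ flavors to quivers built from $SU(3)$ and $SU(2)$, and that of Amariti and Rota \cite{AR}, who studied a different conformal duality by means of Seiberg duality. The main point in the present case is to leave the class of groups $SU(2)$ and $SU(4)$ in which the problem is posed. We cut the rim of the wheel in two places, turn each half into an $SU(3)$ integral, and then merge the two $SU(3)$ integrals into one $SU(4)$ integral.

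Section \ref{secnot} fixes the notation and Section \ref{secknown} states the two known results that we use. The transformation is stated in Section \ref{secmain}, where we also deal with all questions about contours. Section \ref{sechalf} treats one half of the wheel, and Section \ref{secmerge} treats the hub and the merging step. These are combined in Section \ref{secproof}. The last section contains the identity of Razamat and Zafrir and some further consequences.

\section{Elliptic gamma functions and measures}\label{secnot}
Throughout the article $0<|p|,|q|<1$. We write $(z;q)=\prod_{k\geq 0}(1-zq^k)$ and
\[
\Gamma(z)=\prod_{j,k\geq 0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz}.
\]
Square, cube and fourth roots of parameters all occur in the proof, so it is convenient to use additive notation. We fix $\eta$ with $e^{-2\eta}=pq$ and put
\[
G(a)=\Gamma(e^{-a}).
\]
The function $G$ has period $2\pi i$. It is holomorphic for $\Re a>0$, and $1/G$ is holomorphic for $\Re a<2\Re\eta$. The product formula gives the reflection equation
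\begin{equation}\label{eqrefl}
G(a)G(2\eta-a)=1.
\end{equation}

Several arguments of $G$ denote a product, and so do the signs $\pm$, which are always chosen independently. Thus $G(a,b)=G(a)G(b)$, and $G(a\pm z\pm u)$ has four factors. In this notation \eqref{eqrefl} implies
\begin{equation}\label{eqeta}
G(\eta\pm a)=1,\qquad G(\eta\pm a\pm b)=1,\qquad G(\eta\pm a\pm b\pm c)=1.
\end{equation}
A bold letter denotes a vector. When it occurs in an argument of $G$ we take the product over its components, independently for different vectors. For example
\[
G(a\pm z+\by)=\prod_i G(a+z+y_i)G(a-z+y_i),\qquad
G(a-\bw-\bv)=\prod_{i,j}G(a-w_i-v_j).
\]

All integrals are taken over the compact tori
\[
T_n=\{\by\in(i\mathbb R/2\pi i\mathbb Z)^n ~|~ y_1+\cdots+y_n=0\}
\]
with respect to the measures
\[
d_n\by=\frac{(p;p)^{n-1}(q;q)^{n-1}}{n!}\,\frac{d\by}{\prod_{i\neq j}G(y_i-y_j)},
\]
where $d\by$ is the Haar measure of total mass one. The density of $d_n\by$ is continuous. We write a point of $T_2$ as $(z,-z)$ and its measure as $d_2z$. Finally, for $\by\in T_4$ we abbreviate the contribution of an antisymmetric tensor to
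\[
\Lambda(a;\by)=\prod_{1\leq i<j\leq 4}G(a+y_i+y_j).
\]

\section{The elliptic beta integral and the type $A$ transformation}\label{secknown}
This section contains the only two results that we use without proof. The first is the elliptic beta integral.

\begin{theorem}[Spiridonov \cite{Spi1}]\label{thmbeta}
If $a_1,\ldots,a_6$ have positive real parts and $\sum_r a_r=2\eta$, then
\[
\int \prod_{r=1}^6G(a_r\pm z)\,d_2z=\prod_{1\leq r<s\leq 6}G(a_r+a_s).
\]
\end{theorem}

We record two specializations, each valid when its six parameters have positive real parts. If $a+b+c=\eta$, the parameters $a\pm z$, $b\pm z'$, $c\pm f$ give the star-triangle relation (see \cite{BS})
\begin{multline}\label{eqstar}
\int G(a\pm z\pm u,\ b\pm z'\pm u,\ c\pm f\pm u)\,d_2u\\
=G(2a,2b,2c)\,G(a+b\pm z\pm z',\ a+c\pm z\pm f,\ b+c\pm z'\pm f).
\end{multline}
Here and below an entry $a\pm z$ in a list of parameters stands for two entries. If $x+t=\eta$ and $\by\in T_4$, the parameters $t+y_1,\ldots,t+y_4$, $x-t\pm f$ give
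\begin{equation}\label{eqleg}
G(4t)\int G(t\pm u+\by)\,G(x-t\pm f\pm u)\,d_2u=\Lambda(2t;\by)\,G(x\pm f+\by),
\end{equation}
because $G(4t)G(2x-2t)=1$.

For the second result we define
\[
I_n(a_1,\ldots,a_N ~|~ b_1,\ldots,b_N)=\int\prod_{r=1}^N G(a_r+\by)G(b_r-\by)\,d_n\by.
\]
An entry $a+\bw$ in one of the two lists stands for all the entries $a+w_i$. Note that for $n=2$ an entry $a$ contributes $G(a\pm z)$, whichever list it is in.

\begin{theorem}[Rains {\cite[Theorem 4.1]{Rains}}]\label{thmrains}
Let $n,m\geq 2$ and $N=n+m$. Put $A=\sum_{r=1}^N a_r$ and $B=\sum_{r=1}^N b_r$, and suppose that $A+B=2m\eta$. If all $a_r$, $b_r$, $A/m-a_r$ and $B/m-b_r$ have positive real parts, then
\begin{multline*}
I_n(a_1,\ldots,a_N ~|~ b_1,\ldots,b_N)\\
=\prod_{r,s=1}^N G(a_r+b_s)\;
I_m\Big(\frac Am-a_1,\ldots,\frac Am-a_N ~\Big|~ \frac Bm-b_1,\ldots,\frac Bm-b_N\Big).
\end{multline*}
\end{theorem}

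We call $\prod_{r,s}G(a_r+b_s)$ the prefactor of the transformation.

\section{The two integrals}\label{secmain}
In this section we state the transformation and reduce it to a small region of parameters.

The seven free parameters are $x,\kappa,\delta,f_1,f_2,f_3,f_4$. For the rest of the article we put
\begin{equation}\label{eqpar}
t=\eta-x,\qquad \alpha=\kappa+\delta,\qquad \beta=\kappa-\delta,\qquad
\mu=\frac{x-\alpha}{3},\qquad \nu=\frac{x+\alpha}{3}.
\end{equation}

\begin{definition}
Let $\kappa_1=\kappa_3=\kappa$ and $\kappa_2=\kappa_4=-\kappa$, and set $z_5=z_1$. The wheel integral is
\begin{multline*}
W=\int G(2t\pm z_0)^4\prod_{i=1}^4\Big[G(x+\kappa_i\pm z_0\pm z_i)\,G(2t\pm z_i\pm z_{i+1})\,G(x-\kappa_i\pm z_i)^2\\
\times G(x+\delta\pm f_i\pm z_i)\,G(x-\delta\pm f_i\pm z_{i+1})\Big]\prod_{i=0}^4 d_2z_i.
\end{multline*}
The $SU(4)$ integral is
\[
S=\int\Lambda(2t;\by)^4\,G(x\pm f_1+\by,\ x\pm f_3+\by)\,G(x\pm\alpha+\by)^2\,
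G(x\pm f_2-\by,\ x\pm f_4-\by)\,G(x\pm\beta-\by)^2\,d_4\by.
\]
\end{definition}

We call $z_0$ the hub and $z_1,\ldots,z_4$ the rim. The first two factors in the square brackets correspond to the spokes and to the edges of the rim.

\begin{theorem}\label{thmmain}
We have $W=S$ whenever
\begin{equation}\label{eqdom}
|\Re\kappa|+|\Re\delta|+\max_i|\Re f_i|<\Re x<\Re\eta.
\end{equation}
\end{theorem}

The inequalities \eqref{eqdom} define a convex open subset of $\mathbb C^7$. On this set every argument of $G$ in the two integrands has positive real part, so $W$ and $S$ are holomorphic there. It therefore suffices to prove the theorem in a neighborhood of the point
\begin{equation}\label{eqbase}
x=\tfrac23\eta,\qquad \kappa=\delta=f_1=f_2=f_3=f_4=0.
\end{equation}
In Sections \ref{sechalf}--\ref{secproof} the parameters are assumed to be sufficiently close to this point.

At \eqref{eqbase} we have $t=\eta/3$ and $\mu=\nu=2\eta/9$. The parameters in our applications of Theorems \ref{thmbeta} and \ref{thmrains}, on either side of a transformation, then take the following values, up to adding purely imaginary integration variables.
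\[
\begin{array}{c|ccccccccc}
\text{parameter} & \mu & 2t-2\mu & t & x-t & 2\mu,\ x-\mu & t+\mu & x,\ 2t & 2\mu+2\nu & 2t+2\nu\\
\hline
\text{value in units of }\eta/9 & 2 & 2 & 3 & 3 & 4 & 5 & 6 & 8 & 10
\end{array}
\]
The only other value which occurs is $\eta$. Thus the positivity hypotheses of both theorems always hold. Likewise all arguments in the prefactors have real part strictly between $0$ and $2\Re\eta$. Hence every integrand below is continuous on a product of tori, no contour has to be deformed, and we may change the order of integration freely.

\section{One half of the wheel}\label{sechalf}
In this section we turn the integral over two adjacent rim variables into an integral over $T_3$. For purely imaginary $u_1,u_2,z_0$ and small $f$ we define
\begin{align*}
J_{\kappa,\delta,f}(u_1,u_2,z_0)=\iint G(2t\pm z\pm z')\,
&G(t+\delta\pm u_1\pm z,\ x+\kappa\pm z_0\pm z,\ x-\delta\pm f\pm z)\,G(x-\kappa\pm z)^2\\
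\times\, &G(t-\delta\pm u_2\pm z',\ x-\kappa\pm z_0\pm z',\ x+\delta\pm f\pm z')\,G(x+\kappa\pm z')^2\,d_2z\,d_2z'.
\end{align*}
For $\bw\in T_3$ we put
\[
R_{\mu,f}(\bw)=G(2t-2\mu+\bw)\,G(x-\mu\pm f-\bw)\,G(x-\mu\pm\beta-\bw).
\]
We define $R_{\nu,f}$ in the same way, with $\nu$ in place of $\mu$.

\begin{lemma}\label{lemhalf}
We have
\begin{align*}
J_{\kappa,\delta,f}(u_1,u_2,z_0)={}&G(2t-2\delta,\ 2x-2\kappa,\ 2x-\alpha\pm f)\,G(2x\pm z_0)\\
&\times G(\eta+\alpha\pm u_1\pm z_0,\ \eta-\beta\pm u_1,\ \eta+\beta\pm u_2)\\
&\times\int G(2x-2\mu+\bw)\,G(2\mu\pm z_0-\bw)\,R_{\mu,f}(\bw)\prod_{k=1}^2G(t+\mu\pm u_k+\bw)\,d_3\bw.
\end{align*}
\end{lemma}
\begin{proof}
The integral over $z$ is
\[
I_2(t+\delta\pm u_1,\ 2t\pm z',\ x-\kappa ~|~ x+\kappa\pm z_0,\ x-\kappa,\ x-\delta\pm f).
\]
The sums of the two lists are
\[
A=6t+x+2\delta-\kappa=3(2t+\mu+\delta),\qquad B=5x+\kappa-2\delta=3(2x-\mu-\delta).
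\]
As $A+B=6\eta$, Theorem \ref{thmrains} applies with $(n,m)=(2,3)$. The new integral is
\begin{equation}\label{eqhalf1}
I_3(t+\mu\pm u_1,\ \mu+\delta\pm z',\ 2t-2\mu ~|~ 2\mu\pm z_0,\ x-\mu+\beta,\ x-\mu\pm f),
\end{equation}
and we call its variable $\bw$. The prefactor is the product of the entries of the array
\[
\begin{array}{lll}
G(\eta+\alpha\pm u_1\pm z_0) & G(\eta-\beta\pm u_1) & G(\eta\pm u_1\pm f)\\[2pt]
G(2t+x+\kappa\pm z'\pm z_0)\quad & G(2t+x-\kappa\pm z')\quad & G(2t+x-\delta\pm z'\pm f)\\[2pt]
G(2x\pm z_0) & G(2x-2\kappa) & G(2x-\alpha\pm f).
\end{array}
\]
The upper right entry equals $1$ by \eqref{eqeta}. Since $2t+x=2\eta-x$, the middle row cancels the factors
\[
G(x-\kappa\pm z_0\pm z'),\qquad G(x+\kappa\pm z'),\qquad G(x+\delta\pm f\pm z')
\]
of the original integrand. One copy of $G(x+\kappa\pm z')$ is left over.

The factors which still depend on $z'$ are
\[
G(\mu+\delta\pm z'+\bw)\,G(t-\delta\pm u_2\pm z')\,G(x+\kappa\pm z').
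\]
Their six parameters have sum $3\mu+3\delta+2t-2\delta+x+\kappa=2\eta$. By Theorem \ref{thmbeta} and $w_1+w_2+w_3=0$, the integral over $z'$ equals
\[
G(2\mu+2\delta-\bw)\,G(t+\mu\pm u_2+\bw)\,G(x+\mu+\alpha+\bw)\,G(2t-2\delta)\,G(\eta+\beta\pm u_2).
\]
By \eqref{eqpar} we have $2\mu+2\delta=x-\mu-\beta$ and $x+\mu+\alpha=2x-2\mu$. Multiplying by the remaining factors of \eqref{eqhalf1} and of the array gives the stated formula.
\end{proof}

\section{Merging two $SU(3)$ integrals}\label{secmerge}
After Lemma \ref{lemhalf} has been applied to both halves of the wheel, the hub is attached to two variables $\bw,\bv\in T_3$. The first lemma of this section gives the hub the same role as $u_1$ and $u_2$, at the cost of a factor which couples $\bw$ to $\bv$.

\begin{lemma}\label{lemhub}
For $\bw,\bv\in T_3$ we have
\begin{multline*}
G(2x-2\mu+\bw)\,G(2x-2\nu+\bv)\int G(2t\pm z_0)^2\,G(2\mu\pm z_0-\bw)\,G(2\nu\pm z_0-\bv)\,d_2z_0\\
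=G(4t)\,G(2\mu+2\nu-\bw-\bv)\int G(x-t\pm\alpha\pm u)\,G(t+\mu\pm u+\bw)\,G(t+\nu\pm u+\bv)\,d_2u.
\end{multline*}
\end{lemma}
\begin{proof}
The integral on the left is $I_2(2\mu-\bw,\ 2t ~|~ 2\nu-\bv,\ 2t)$. Here $A=6\mu+2t$ and $B=6\nu+2t$, so $A+B=4\eta$. Theorem \ref{thmrains} with $(n,m)=(2,2)$ turns it into
\[
G(2\mu+2\nu-\bw-\bv)\,G(2t+2\mu-\bw)\,G(2t+2\nu-\bv)\,G(4t)\;
I_2(t+\mu+\bw,\ 3\mu-t ~|~ t+\nu+\bv,\ 3\nu-t).
\]
By \eqref{eqrefl} the second and third factors cancel $G(2x-2\mu+\bw)\,G(2x-2\nu+\bv)$. Finally $3\mu-t=x-t-\alpha$ and $3\nu-t=x-t+\alpha$.
\end{proof}

The second lemma removes both $SU(3)$ integrals. The coupling factor is exactly what is needed for the transformation in $\bw$ to detach $\bv$ from all the variables $u_k$.

\begin{lemma}\label{lemmerge}
For purely imaginary $u_1,u_2,u_3$ we have
\begin{align*}
&\iint G(2\mu+2\nu-\bw-\bv)\,R_{\mu,f_4}(\bw)\,R_{\nu,f_2}(\bv)\prod_{k=1}^3G(t+\mu\pm u_k+\bw)\,G(t+\nu\pm u_k+\bv)\,d_3\bw\,d_3\bv\\
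&\qquad=G(2t+\alpha\pm f_4,\ 2t-\alpha\pm f_2,\ 2t\pm\alpha\pm\beta)\\
&\qquad\quad\times\int\Lambda(2t;\by)\,G(x\pm\alpha+\by)\,G(x\pm f_2-\by,\ x\pm f_4-\by)\,G(x\pm\beta-\by)^2\prod_{k=1}^3G(t\pm u_k+\by)\,d_4\by.
\end{align*}
\end{lemma}
\begin{proof}
We repeatedly use that $3\mu+3\nu=2x$. The integral over $\bw$ is
\[
I_3(t+\mu\pm u_1,\ t+\mu\pm u_2,\ t+\mu\pm u_3,\ 2t-2\mu ~|~ 2\mu+2\nu-\bv,\ x-\mu\pm f_4,\ x-\mu\pm\beta).
\]
Here $A=8t+4\mu$ and $B=8x-4\mu$, so $A+B=8\eta$ and Theorem \ref{thmrains} applies with $(n,m)=(3,4)$. The new integral is
\begin{equation}\label{eqm1}
I_4(t\pm u_1,\ t\pm u_2,\ t\pm u_3,\ x-\alpha ~|~ \nu+\bv,\ x\pm f_4,\ x\pm\beta),
\end{equation}
and we call its variable $\by$. The prefactor is
\[
\prod_{k=1}^3\Big[G(2\eta-t-\nu\pm u_k-\bv)\,G(\eta\pm u_k\pm f_4,\ \eta\pm u_k\pm\beta)\Big]\;
G(2t+2\nu-\bv)\,G(2t+\alpha\pm f_4,\ 2t+\alpha\pm\beta).
\]
By \eqref{eqrefl} and \eqref{eqeta} the product over $k$ is the reciprocal of $\prod_kG(t+\nu\pm u_k+\bv)$, so it cancels this part of the integrand.

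We now integrate over $\bv$ for fixed $\by$. The factors which depend on $\bv$ are $G(\nu-\by+\bv)$ from \eqref{eqm1}, $R_{\nu,f_2}(\bv)$, and $G(2t+2\nu-\bv)$ from the prefactor. Their integral is
\[
I_3(\nu-\by,\ 2t-2\nu ~|~ x-\nu\pm f_2,\ x-\nu\pm\beta,\ 2t+2\nu).
\]
This time $A=2t+2\nu$ and $B=4x+2t-2\nu$, so $A+B=4\eta$ and Theorem \ref{thmrains} applies with $(n,m)=(3,2)$. The result is
\begin{multline}\label{eqm2}
G(x\pm f_2-\by,\ x\pm\beta-\by)\,G(2t+x+\alpha-\by)\,G(2t-\alpha\pm f_2,\ 2t-\alpha\pm\beta)\\
\times G(4t)\,I_2(t+\by,\ x-t+\alpha ~|~ \eta\pm f_2,\ \eta\pm\beta,\ x-t-\alpha).
\end{multline}
The factor $G(2t+x+\alpha-\by)$ cancels the factor $G(x-\alpha+\by)$ of \eqref{eqm1}. By \eqref{eqeta} the four entries $\eta\pm f_2$ and $\eta\pm\beta$ contribute $1$ to the integrand of $I_2$. Hence the second line of \eqref{eqm2} is the left hand side of \eqref{eqleg} with $f=\alpha$, and it equals $\Lambda(2t;\by)\,G(x\pm\alpha+\by)$. Collecting the remaining factors proves the lemma.
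\end{proof}

\section{Proof of the transformation}\label{secproof}
It remains to cut the wheel, apply the three lemmas, and check that the constant factors cancel.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Take $a=t+\delta$, $b=t-\delta$ and $c=x-t$ in \eqref{eqstar}. By \eqref{eqrefl} we have $1/G(2a,2b,2c)=G(2x\pm2\delta,\ 4t)$, so
\begin{multline*}
G(2t\pm z_i\pm z_{i+1},\ x+\delta\pm f_i\pm z_i,\ x-\delta\pm f_i\pm z_{i+1})\\
=G(2x\pm2\delta,\ 4t)\int G(t+\delta\pm u\pm z_i,\ t-\delta\pm u\pm z_{i+1},\ x-t\pm f_i\pm u)\,d_2u.
\end{multline*}
We substitute this in $W$ for $i=1$, with integration variable $u_1$, and for $i=3$, with integration variable $u_2$. For fixed $u_1,u_2,z_0$ the integral over the rim then splits into two double integrals. The one over $(z,z')=(z_1,z_4)$ is $J_{\kappa,\delta,f_4}$, and the one over $(z,z')=(z_2,z_3)$ is $J_{-\kappa,-\delta,f_2}$. Thus
\begin{multline*}
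W=G(2x\pm2\delta,\ 4t)^2\int G(x-t\pm f_1\pm u_1,\ x-t\pm f_3\pm u_2)\,G(2t\pm z_0)^4\\
\times J_{\kappa,\delta,f_4}(u_1,u_2,z_0)\,J_{-\kappa,-\delta,f_2}(u_1,u_2,z_0)\,d_2u_1\,d_2u_2\,d_2z_0.
\end{multline*}

We apply Lemma \ref{lemhalf} to both factors $J$, calling the new variables $\bw$ and $\bv$. Negating $\kappa$ and $\delta$ negates $\alpha$ and $\beta$ and replaces $\mu$ by $\nu$. The reflection equation now gives three cancellations.
\begin{itemize}
\item The factor $G(\eta+\alpha\pm u_1\pm z_0,\ \eta-\beta\pm u_1,\ \eta+\beta\pm u_2)$ of the first half cancels the corresponding factor of the second half.
\item The two factors $G(2x\pm z_0)$ cancel two of the four factors $G(2t\pm z_0)$.
\item The factors $G(2t-2\delta)$ and $G(2t+2\delta)$ cancel one copy of $G(2x\pm2\delta)$.
\end{itemize}
Since $G(2x\pm2\delta,\ 2x\pm2\kappa)=G(2x\pm\alpha\pm\beta)$, the constant which remains is $G(4t)^2C$, where
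\[
C=G(2x-\alpha\pm f_4,\ 2x+\alpha\pm f_2,\ 2x\pm\alpha\pm\beta).
\]

The integral over $z_0$, together with the factors $G(2x-2\mu+\bw)\,G(2x-2\nu+\bv)$, is now the left hand side of Lemma \ref{lemhub}. We replace it by the right hand side, with integration variable $u_3$. Writing $(\phi_1,\phi_2,\phi_3)=(f_1,f_3,\alpha)$, we obtain
\[
W=G(4t)^3\,C\int K(u_1,u_2,u_3)\prod_{k=1}^3G(x-t\pm\phi_k\pm u_k)\,d_2u_k,
\]
where $K$ is the double integral on the left hand side of Lemma \ref{lemmerge}. By \eqref{eqrefl} the constant on the right hand side of that lemma is $1/C$. Therefore
\begin{multline*}
W=\int\Lambda(2t;\by)\,G(x\pm\alpha+\by)\,G(x\pm f_2-\by,\ x\pm f_4-\by)\,G(x\pm\beta-\by)^2\\
\times\prod_{k=1}^3\Big[G(4t)\int G(t\pm u_k+\by)\,G(x-t\pm\phi_k\pm u_k)\,d_2u_k\Big]\,d_4\by.
\end{multline*}
By \eqref{eqleg} the $k$th bracket equals $\Lambda(2t;\by)\,G(x\pm\phi_k+\by)$. The resulting integral is $S$.

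This proves the identity near the point \eqref{eqbase}, and so, by Section \ref{secmain}, on the whole domain \eqref{eqdom}.
\end{proof}

\section{Special cases and limits}

\subsection{The identity of Razamat and Zafrir}
Setting $\kappa=\delta=f_1=f_2=f_3=f_4=0$ in Theorem \ref{thmmain} gives the following.

\begin{corollary}\label{corRZ}
If $x+t=\eta$ and both $x$ and $t$ have positive real part, then
\begin{multline*}
\int\Lambda(2t;\by)^4\,G(x+\by)^8\,G(x-\by)^8\,d_4\by\\
=\int G(2t\pm z_0)^4\prod_{i=1}^4G(x\pm z_0\pm z_i)\,G(2t\pm z_i\pm z_{i+1})\,G(x\pm z_i)^6\prod_{i=0}^4d_2z_i.
\end{multline*}
\end{corollary}

To compare with \cite[Section III.C]{RZ}, put
\[
e^{-x}=(pq)^{1/3}b,\qquad\text{so that}\qquad e^{-2t}=(pq)^{1/3}b^{-2}.
\]
In the index, a gauge group $SU(n)$ contributes the measure $d_n$. A chiral field of $R$-charge $2/3$ contributes one factor $G$ for each weight of its representation, with parameter $x$ if its $U(1)$ charge is $1$ and with parameter $2t$ if that charge is $-2$.

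The left hand side is thus the index of the $SU(4)$ theory with four antisymmetric tensors of charge $-2$ and eight flavors of charge $1$. The right hand side is the index of the $SU(2)^5$ quiver. There the spokes and the six doublets at each rim vertex have charge $1$, while the rim edges and the four doublets at the hub have charge $-2$. Hence Corollary \ref{corRZ} is the conjectured equality of the two indices. It holds for $|pq|^{1/6}<|b|<|pq|^{-1/3}$, and in particular for $|b|=1$.

\subsection{Symmetries of the wheel integral}
The integrand of $S$ is symmetric in $f_1$ and $f_3$, symmetric in $f_2$ and $f_4$, and even in $\beta$. The domain \eqref{eqdom} has the same symmetries, so Theorem \ref{thmmain} transfers them to $W$.

\begin{corollary}
On the domain \eqref{eqdom} the integral $W$ is invariant under each of the exchanges $f_1\leftrightarrow f_3$, $f_2\leftrightarrow f_4$ and $\kappa\leftrightarrow\delta$.
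\end{corollary}

The last of these is the least evident from the definition of $W$, since $\kappa$ occurs in the spokes and $\delta$ does not.

\subsection{Basic hypergeometric limits}
As in \cite{vdBR}, we can let $p\to0$ while the parameters scale with powers of $p$. Write $g(a)=(e^{-a};q)$, with the same conventions for products as for $G$, and put
\[
d_n^0\by=\frac{(q;q)^{n-1}}{n!}\prod_{i\neq j}g(y_i-y_j)\,d\by.
\]

\begin{corollary}
If $\Re x>|\Re\kappa|+|\Re\delta|+\max_i|\Re f_i|$, then
\begin{multline*}
\int\frac{\prod_{i<j}g(2x+y_i+y_j)^4}{g(x\pm f_1+\by,\ x\pm f_3+\by,\ x\pm f_2-\by,\ x\pm f_4-\by)\,g(x\pm\alpha+\by,\ x\pm\beta-\by)^2}\,d_4^0\by\\
=\int\frac{g(2x\pm z_0)^4\prod_{i=1}^4g(2x\pm z_i\pm z_{i+1})}
{\prod_{i=1}^4g(x+\kappa_i\pm z_0\pm z_i,\ x+\delta\pm f_i\pm z_i,\ x-\delta\pm f_i\pm z_{i+1})\,g(x-\kappa_i\pm z_i)^2}\prod_{i=0}^4d_2^0z_i.
\end{multline*}
If $\Re t>0$, then
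\[
\int\frac{d_4^0\by}{\prod_{i<j}g(2t+y_i+y_j)^4}
=\int\frac{d_2^0z_0}{g(2t\pm z_0)^4}\ \int\prod_{i=1}^4\frac{d_2^0z_i}{g(2t\pm z_i\pm z_{i+1})}.
\]
\end{corollary}
\begin{proof}
As $p\to0$ the density of $d_n\by$ converges uniformly to that of $d_n^0\by$. Also $G(a)\to1/g(a)$ uniformly on compact subsets of $\Re a>0$.

For the first identity we keep $x,\kappa,\delta$ and the $f_i$ fixed in Theorem \ref{thmmain}. Then \eqref{eqdom} holds for small $p$. For purely imaginary $a$ we have $G(2t+a)=1/G(2x-a)\to g(2x-a)$ uniformly. The multiset of sums $y_i+y_j$ is invariant under negation, so both integrands converge uniformly to the stated ones.

For the second identity we keep $t$ fixed in Corollary \ref{corRZ}. Then $e^{-x}$ and $pq\,e^{x}$ both tend to zero, so $G(x+a)\to1$ uniformly for purely imaginary $a$. In the limit the hub is no longer coupled to the rim, which gives the product on the right.
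\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Amariti and S. Rota, \emph{An intertwining between conformal dualities and ordinary dualities}, preprint (2022).

\bibitem{BBS} S. Bajeot, S. Benvenuti and M. Sacchi, \emph{S-confining gauge theories and supersymmetry enhancement}, J. High Energy Phys. \textbf{08} (2022), 042.

\bibitem{BS} V.V. Bazhanov and S.M. Sergeev, \emph{A master solution of the quantum Yang--Baxter equation and classical discrete integrable equations}, Adv. Theor. Math. Phys. \textbf{16} (2012), 65--95.

\bibitem{Berkooz} M. Berkooz, \emph{The dual of supersymmetric $SU(2k)$ with an antisymmetric tensor and composite dualities}, Nuclear Phys. B \textbf{452} (1995), 513--525.

\bibitem{vdBR} F.J. van de Bult and E.M. Rains, \emph{Basic hypergeometric functions as limits of elliptic hypergeometric functions}, SIGMA \textbf{5} (2009), 059.

\bibitem{DO} F.A. Dolan and H. Osborn, \emph{Applications of the superconformal index for protected operators and $q$-hypergeometric identities to $\mathcal N=1$ dual theories}, Nuclear Phys. B \textbf{818} (2009), 137--178.

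\bibitem{GR} R.A. Gustafson and M.A. Rakha, \emph{$q$-Beta integrals and multivariate basic hypergeometric series associated to root systems of type $A_m$}, Ann. Comb. \textbf{4} (2000), 347--373.

\bibitem{Rains} E.M. Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann. of Math. (2) \textbf{171} (2010), 169--243.

\bibitem{RS} S.S. Razamat and E. Sabag, \emph{SQCD and pairs of pants}, J. High Energy Phys. \textbf{09} (2020), 028.

\bibitem{RZ} S.S. Razamat and G. Zafrir, \emph{$\mathcal N=1$ conformal dualities}, J. High Energy Phys. \textbf{09} (2019), 046, arXiv:1906.05088.

\bibitem{Seiberg} N. Seiberg, \emph{Electric-magnetic duality in supersymmetric non-abelian gauge theories}, Nuclear Phys. B \textbf{435} (1995), 129--146.

\bibitem{Spi1} V.P. Spiridonov, \emph{On the elliptic beta function}, Russian Math. Surveys \textbf{56} (2001), 185--186.

\bibitem{Spi2} V.P. Spiridonov, \emph{Theta hypergeometric integrals}, St. Petersburg Math. J. \textbf{15} (2004), 929--967.

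\bibitem{SV} V.P. Spiridonov and G.S. Vartanov, \emph{Elliptic hypergeometry of supersymmetric dualities}, Comm. Math. Phys. \textbf{304} (2011), 797--874.

\end{thebibliography}

\end{document}
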